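\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\pd}{\partial}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Var}{\operatorname{Var}_2}
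\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title[Moving ground states in the plane]{Asymptotic stability of moving ground states of nonlinear Schr\"odinger equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $iu_t+\Delta u+\beta(|u|^2)u=0$ on $\R\times\R^2$. Under the usual spectral hypotheses and the Fermi Golden Rule, every solution that starts close in $H^1$ to an orbitally stable ground state splits, as $t\to\infty$, into a moving ground state and a free wave. No symmetry is assumed and any finite number of internal modes is allowed. This settles the planar case of a problem stated by Cuccagna and Maeda. For saturable nonlinearities the result holds also in $L^2$. The main step is a local decay estimate for the linearization at a ground state whose acceleration is merely integrable.
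\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the large time behaviour of solutions of
\begin{equation}\label{NLS}\tag{NLS}
iu_t+\Delta u+\beta(|u|^2)u=0,\qquad u(0)=u_0,\qquad (t,x)\in\R\times\R^2,
\end{equation}
that start near a ground state. The equation is invariant under translations and Galilei boosts, so a general perturbation sets the ground state in motion. We describe the motion by the unitary operators
$$\G_{\theta,y,v}f(x)=e^{i\theta+\frac i2v\cdot(x-y)}f(x-y).$$

Asymptotic stability was first proved for localized data \cite{SW1,BP}. Nonzero eigenvalues of the linearization, called internal modes, are damped through the Fermi Golden Rule (FGR), see \cite{Si,BP,SW2,GS}. Data in $H^1$ were treated in \cite{GNT} for small solitons without internal modes. Cuccagna and Mizumachi \cite{CM} then allowed internal modes, for even data in dimension $d\ge3$. Their idea is to give up decay rates. The amplitude $z$ of the internal mode stays bounded because the ground state is stable. Hence the FGR bounds the $L^2_t$ norm of the resonant power of $z$ by that part of the radiation which is not forced by $z$, and this closes with space-time estimates for the radiation. General spectra were treated in \cite{Cu1}. Moving ground states in $\R^3$ were treated in \cite{Cu2,Ba,CMa2}, by means of linear estimates of the type proved by Beceanu \cite{Be}.

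In the plane, the energy space results require that the soliton does not move. Mizumachi \cite{M} pins it by a potential, and Cuccagna and Tarulli \cite{CT} take even data. The case with translation is stated as an open problem in \cite[Remark 1.4]{CMa1}. The difficulty lies in the rate $1/t$ of free dispersion. For $d\ge3$ the rate is integrable, which makes a slow motion a small perturbation. For $d=2$ it is not, and the effect of motion is real: Montgomery-Smith \cite{MS} disproved the endpoint Strichartz estimate by evaluating free waves along Brownian paths. At a ground state at rest, local decay is better by a factor $\log^2t$ \cite{EG}, but the proof uses stationary resolvent expansions.

We use the idea of \cite{CM} twice. It controls the internal modes, as it does there. In addition, the square integrability that it provides shows that the center of mass of the soliton has \emph{integrable acceleration}, and we prove that this suffices for local decay. The reason is a competition between two logarithms. At distance $\nu$ from the threshold, the time scales on which such a path looks straight contribute at least $\frac23\log(1/\nu)$ to the real part of the free propagator along the path. All other scales contribute at most $\frac12\log(1/\nu)$ in modulus, up to an arbitrarily small loss in both constants.

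We now list the hypotheses. Put $g(u)=\beta(|u|^2)u$, and let $g'$, $g''$ be its real derivatives.
\begin{itemize}
\item[(H1)] $\beta\in C^\infty([0,\infty),\R)$, $\beta(0)=0$, and for some $p\in[2,\infty)$ we have $|g''(u)|\lesssim|u|^{p-2}$ when $|u|\ge1$.
\item[(H2)] For $\omega$ near a number $\omega_0>0$, the equation $\Delta\phi-\omega\phi+g(\phi)=0$ has a smooth family of positive radial solutions $\phi_\omega\in\mathcal S(\R^2)$, and $\frac d{d\omega}\|\phi_\omega\|_{L^2}^2>0$.
\item[(H3)] The operator $-\Delta+\omega-\beta(\phi_\omega^2)-2\beta'(\phi_\omega^2)\phi_\omega^2$ has exactly one negative eigenvalue, and its kernel is spanned by $\pd_{x_1}\phi_\omega$, $\pd_{x_2}\phi_\omega$.
\item[(H4)] The linearization $H_\omega$ (see Section 2) has $J\ge0$ eigenvalues $\lambda_1(\omega),\dots,\lambda_J(\omega)$ in $(0,\omega)$, counted with multiplicity. The multiplicities do not depend on $\omega$.
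\item[(H5)] $H_{\omega_0}$ has no eigenvalue in $[\omega_0,\infty)$, and $H_{\omega_0}\psi=\omega_0\psi$ has no nonzero bounded solution.
\item[(H6)] Let $\lambda=(\lambda_j(\omega_0))_j$, and let $N$ be the least integer with $N\min\lambda_j>\omega_0$. Then $m\cdot\lambda\ne\omega_0$ for all $m\in\N_0^J$. The distinct values among the $\lambda_j$ satisfy no nontrivial linear relation with integer coefficients of total modulus at most $2N$.
\item[(H7)] The FGR is nondegenerate (Hypothesis \ref{hyp:FGR}).
\end{itemize}
If $J=0$, then (H6) and (H7) are void.

\begin{theorem}\label{thm:H1}
Assume (H1)--(H7). There are $\varepsilon_0,C>0$ with the following property. If $\varepsilon:=\|u_0-\phi_{\omega_0}\|_{H^1}<\varepsilon_0$, then the solution of \eqref{NLS} exists for all $t\ge0$, and there are $C^1$ functions $\theta(t)$, $y(t)$ and $\omega_+\in\R$, $v_+\in\R^2$, $h_+\in H^1$ such that $|\omega_+-\omega_0|+|v_+|+\|h_+\|_{H^1}\le C\varepsilon$ and
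$$\lim_{t\to\infty}\|u(t)-\G_{\theta(t),y(t),v_+}\phi_{\omega_+}-e^{it\Delta}h_+\|_{H^1}=0 .$$
\end{theorem}

\begin{theorem}\label{thm:L2}
Assume (H1)--(H7) with $p=2$. Then Theorem \ref{thm:H1} holds with $L^2$ in place of $H^1$ throughout. Moreover
$$\sup_{t\ge0}\inf_{\theta,y}\|u(t)-e^{i\theta}\phi_{\omega_0}(\cdot-y)\|_{L^2}\le C\|u_0-\phi_{\omega_0}\|_{L^2}.$$
\end{theorem}

\begin{remark}
By the symmetries of \eqref{NLS}, the theorems apply near every $\G_{\theta,y,v}\phi_{\omega_0}$.
\end{remark}
\begin{remark}
The hypotheses are the planar form of those used in $\R^3$ in \cite{Cu2,CMa2}. As in those papers, they are assumed and are not verified for a particular $\beta$. Multiple eigenvalues must be allowed, since nonradial modes come in pairs. We do not address the one dimensional part of the problem in \cite{CMa1}.
\end{remark}
\begin{remark}
The nonlinearity may be cubic at the origin, which is the lowest order compatible with scattering in $L^2(\R^2)$. Condition (H1) holds for $\beta(s)=s-s^2$, and it holds with $p=2$ for $\beta(s)=s/(1+s)$.
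\end{remark}
\begin{remark}
In Theorem \ref{thm:L2} the energy may be infinite, so orbital stability is part of the conclusion. For subcritical pure powers, which we do not cover, \cite{CKSTT} gives bounds below the energy norm that grow polynomially in time. Uniform $L^2$ stability is known for the integrable cubic equation on the line \cite{MP}.
\end{remark}
\begin{remark}
We put the normal form into a refined profile, following Cuccagna and Maeda \cite{CMa2}. That the Hamiltonian structure displays the sign of the FGR goes back to \cite{Cu1}. The new ingredient is Proposition \ref{prop:lin}, and in particular Lemma \ref{lem:key}.
\end{remark}

Section 2 contains the linearization and the statement of the linear estimates. Section 3 contains the normal form, the FGR and the modulation equations. The theorems are proved in Section 4, and the estimate for moving ground states in Section 5. Two proofs of a standard kind are in the Appendix.

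We write $(f,h)=\int f\cdot\bar h$, $\la f,h\ra=\Re(f,h)$ and $\Omega(f,h)=\la if,h\ra$. We set $\Sigma=\la x\ra^{-5}L^2(\R^2)$ and $\Sigma^*=\la x\ra^{5}L^2(\R^2)$, with scalar or vector values. The Pauli matrices $\sigma_1,\sigma_3$ are as usual, $\vec f={}^t(f,\bar f)$, and $\cC F=\sigma_1\bar F$. Thus $\Omega(f,h)=\frac12(i\sigma_3\vec f,\vec h)$. Space-time norms are taken over an interval $[0,T]$, and no constant depends on $T$. Finally, $\Var(a)^2=\sup\sum_l\|a(t_{l+1})-a(t_l)\|_{L^2}^2$, where the supremum is over all partitions of $[0,T]$.

\section{Linearization and linear estimates}
Put $\F(u)=i(\Delta u+g(u))$, so that \eqref{NLS} reads $u_t=\F(u)$. We have $\F=-i\nabla E$, where $E$ is the energy. The mass and the momentum are $Q=\frac12\|u\|_{L^2}^2$ and $P=\frac12\Im\int\bar u\nabla u$.

Let $L_\omega=-\Delta+\omega-g'(\phi_\omega)$. The linearized equation $f_t=-iL_\omega f$ is equivalent to $i\vec f_t=H_\omega\vec f$, where
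$$H_\omega=\sigma_3(-\Delta+\omega)+V_\omega,\qquad
\sigma_3V_\omega=-\beta(\phi_\omega^2)-\beta'(\phi_\omega^2)\phi_\omega^2(1+\sigma_1).$$
Note that $H_\omega^*=\sigma_3H_\omega\sigma_3$ and $\cC H_\omega=-H_\omega\cC$.

We recall the consequences of (H2) and (H3), see \cite{W}. The generalized kernel of $H_\omega$ is spanned by the vectors associated with $i\phi_\omega$, $\pd_{x_j}\phi_\omega$, $ix_j\phi_\omega$ and $\pd_\omega\phi_\omega$. The form $\la L_\omega f,f\ra$ is coercive on the $\Omega$-orthogonal complement of these functions. Therefore the spectrum of $H_\omega$ is real and the nonzero eigenvalues are semisimple. By (H4) we can choose eigenfunctions $\xi_j(\omega)\in\mathcal S$, smooth in $\omega$, with
$$H_\omega\xi_j=\lambda_j(\omega)\xi_j,\qquad(\sigma_3\xi_j,\xi_l)=\delta_{jl}.$$
The discrete subspace is spanned by the generalized kernel, the $\xi_j$ and the $\cC\xi_j$.

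From now on $\phi$, $H$, $V$ are the values at $\omega_0$. Let $P_d$ be the spectral projection of $H$ on the discrete subspace and $P_c=1-P_d$. The range of $P_c$ is the symplectic complement of that of $P_d$. Set
$$R(\zeta)=(H-\zeta)^{-1}P_c,\qquad \bK F(t)=\int_0^te^{-i(t-s)H}P_cF(s)\,ds .$$

\begin{lemma}\label{lem:LAP}
$R(\zeta)$ is bounded in $B(\Sigma,\Sigma^*)$, uniformly for $\Im\zeta>0$. If $F\in\Sigma$ and $\kappa\in\R\setminus\{\pm\omega_0\}$, then $R(\zeta)F$ has a limit $R^+(\kappa)F$ in $\Sigma^*$ as $\zeta\to\kappa$, $\Im\zeta>0$. For $\kappa>\omega_0$ we have $\Im(\sigma_3R^+(\kappa)F,P_cF)\ge0$.
\end{lemma}
This is essentially known \cite{CT,EG}, and we include a proof in the Appendix. The limit is continuous in $\kappa$. By the Paley--Wiener and Plancherel theorems, $\bK$ is the causal Fourier multiplier that acts on the time frequency $e^{-i\nu t}$ by $-iR^+(\nu)$, and
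\begin{equation}\label{eq:static}
\|\bK F\|_{L^2\Sigma^*}\lesssim\|F\|_{L^2\Sigma}.
\end{equation}

We call a $C^1$ curve $(\theta,y,v)$ on $[0,T]$ a \emph{$\delta$-motion} if
$$\dot y=v,\qquad\int_0^T|\dot v|\,dt<\delta,\qquad\Big|\dot\theta-\omega_0-\frac{|v|^2}4\Big|\le\delta .$$
Such a path need not stay at a bounded distance from any uniform motion. We put
$$\|\eta\|_S=\|\eta\|_{L^\infty L^2}+\|\eta\|_{L^4_{t,x}}+\Var(e^{-it\Delta}\eta).$$

\begin{proposition}\label{prop:lin}
Let $\delta$ be small and let $\G(t)=\G_{\theta(t),y(t),v(t)}$ for a $\delta$-motion. Suppose that $\eta\in C([0,T];L^2)$ and $r=\G^{-1}\eta$ satisfy
\begin{equation}\label{eq:lin}
\eta_t=i\Delta\eta+\G\big(ig'(\phi)r+F\big)+\cN .
\end{equation}
Put $\cE=\|\eta(0)\|_{L^2}+\|\cN\|_{L^{4/3}_{t,x}}+\|P_d\vec r\|_{L^2L^2}$. Then
\begin{align}
\|\eta\|_S+\|r\|_{L^2\Sigma^*}&\lesssim\cE+\|F\|_{L^2\Sigma},\label{eq:lin1}\\
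\|\vec r-\bK\vec F\|_{L^2\Sigma^*}&\lesssim\cE+o_\delta\|F\|_{L^2\Sigma}.\label{eq:lin2}
\end{align}
Here $o_\delta\to0$ as $\delta\to0$, uniformly in $T$ and in the motion.
\end{proposition}
The proof is in Section 5. Estimate \eqref{eq:lin2} says that a moving ground state responds to a localized force almost as one at rest does. It will give us the FGR.

\section{Normal form expansion and modulation}
Let $\Res$ be the finite set of those $m\in\N_0^J$ that are minimal, componentwise, subject to $m\cdot\lambda>\omega_0$. Each $m\in\Res$ has $|m|\ge2$. For $z\in\C^J$ put
$$Z=\sum_{m\in\Res}|z^m| .$$
Given a family $\Phi(\omega,z)\in\mathcal S$ and $\pi=(\pi_\theta,\pi_y,\pi_v,\pi_\omega,\pi_z)\in\R^6\times\C^J$, we write
$$\mathcal T\pi=i\pi_\theta\Phi-\pi_y\cdot\nabla\Phi+\tfrac i2\pi_v\cdot x\,\Phi+\pi_\omega\pd_\omega\Phi+D_z\Phi\,\pi_z .$$

\begin{lemma}\label{lem:profile}
Near $(\omega_0,0)$ there are smooth maps $\Phi(\omega,z)\in\mathcal S(\R^2,\C)$, $\pi(\omega,z)$ and $G_m(\omega,z)\in\mathcal S(\R^2,\C^2)$, $m\in\Res$, with the following properties.
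\begin{itemize}
\item[(a)] Up to errors $O(|z|^2)$, we have $\vec\Phi=\vec\phi_\omega+\sum_j(z_j\xi_j+\bar z_j\cC\xi_j)$ and $\pi=(\omega,0,0,0,(-i\lambda_j(\omega)z_j)_j)$.
\item[(b)] The error $\cR=\F(\Phi)-\mathcal T\pi$ is $\Omega$-orthogonal to the range of $\mathcal T$, and
$\vec\cR=\sum_{m\in\Res}(z^mG_m+\bar z^m\cC G_m)$.
\item[(c)] For $m\in\Res$ we have $D_z(z^m)\pi_z=-i(m\cdot\lambda(\omega))z^m+O(|z|Z)$.
\end{itemize}
\end{lemma}
The construction is in the Appendix, and we fix the maps obtained there. Let $\kappa$ run through the distinct values of $m\cdot\lambda$, $m\in\Res$, and set
$$G^\kappa(z)=\sum_{m\in\Res,\ m\cdot\lambda=\kappa}z^mG_m(\omega_0,0),\qquad
\Gamma(z)=\sum_\kappa\kappa\,\Im\big(\sigma_3R^+(\kappa)G^\kappa(z),G^\kappa(z)\big).$$
By (b) we have $P_cG^\kappa=G^\kappa$, so $\Gamma\ge0$ by Lemma \ref{lem:LAP}. The following is thus only a nondegeneracy condition. For $J=1$ it says that one number is not zero.

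\begin{hypothesis}\label{hyp:FGR}
There is $c>0$ such that $\Gamma(z)\ge cZ^2$ for all small $z$.
\end{hypothesis}

We define functions $\cR_0(z)$ and $\cR_1(z)$ by
$$\vec\cR_0=(1+\cC)\sum_\kappa G^\kappa(z),\qquad\vec\cR_1=(1+\cC)\sum_\kappa(-i\kappa)G^\kappa(z).$$

For $\bp=(\theta,y,v,\omega,z)$ let $U(\bp)=\G_{\theta,y,v}\Phi(\omega,z)$ and $\bR(\bp)=\G_{\theta,y,v}\cR(\omega,z)$. We write $\pd_Y$ for the derivative along a vector $Y$ in the space of parameters. By Galilean covariance, Lemma \ref{lem:profile} gives
\begin{equation}\label{eq:U}
\F(U)=\pd_XU+\bR,\qquad\Omega(\bR,\pd_YU)=0\ \text{ for all }Y,
\end{equation}
where $X=\pi+(\frac12v\cdot\pi_y+\frac14|v|^2,v,0,0,0)$. The form $\Omega(\pd_YU,\pd_{Y'}U)$ is uniformly nondegenerate for $(v,\omega,z)$ near $(0,\omega_0,0)$.

We treat both theorems together. In Theorem \ref{thm:H1} we put $k=1$ and enlarge $p$ so that $p\ge4$. In Theorem \ref{thm:L2} we put $k=0$. In both cases \eqref{NLS} is locally well posed in $H^k$, the solution lies locally in $L^4_tW^{k,4}$, and it continues as long as its $H^k$ norm is bounded \cite{Ca}. While $u(t)$ is close in $L^2$ to the orbit of $\phi$, the implicit function theorem gives a $C^1$ curve $\bp(t)$ with
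\begin{equation}\label{eq:dec}
u=U(\bp)+\eta,\qquad\Omega(\eta,\pd_YU)=0\ \text{ for all }Y.
\end{equation}
At $t=0$ we have $|v|+|\omega-\omega_0|+|z|+\|\eta\|_{H^k}\lesssim\varepsilon$. With $X'=\dot\bp-X$, the equation becomes
\begin{equation}\label{eq:eta}
\eta_t=i\Delta\eta+ig'(U)\eta+\bR-\pd_{X'}U+\cN,
\end{equation}
where $\cN=i(g(U+\eta)-g(U)-g'(U)\eta)$. Since $|g''(u)|\lesssim\min(|u|,1)+k|u|^{p-2}$,
\begin{equation}\label{eq:N}
|\cN|\lesssim|\eta|^2+k|\eta|^p\qquad\text{and}\qquad|\cN|\lesssim|U||\eta|^2+|\eta|^3+k|\eta|^p.
\end{equation}

We put $r=\G_{\theta,y,v}^{-1}\eta$ and $\rho=\|r\|_{\Sigma^*}+k\|\eta\|_{L^p}^{p/2}$. The center of mass and the mean velocity of the profile are
$$y_c=\frac1{2Q(U)}\int x|U|^2dx,\qquad v_c=\frac{2P(U)}{Q(U)}.$$
The $\xi_j$ are symplectically orthogonal to the generalized kernel. Hence
\begin{equation}\label{eq:cm}
|y_c-y|+|v_c-v|+|Q(U)-Q(\phi_\omega)|\lesssim|z|^2 .
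\end{equation}

\begin{lemma}\label{lem:mod}
Suppose $|v|+|\omega-\omega_0|+|z|+\|\eta\|_{H^k}\lesssim\alpha$, with $\alpha$ small. Let $\mathcal A=E+\omega_0Q$. Then
\begin{gather}
|X'|\lesssim\alpha\rho,\qquad\Big|\frac d{dt}z^m+i(m\cdot\lambda)z^m\Big|\lesssim\alpha(\rho+Z)\quad(m\in\Res),\label{eq:mod1}\\
\Big|\frac d{dt}Q(U)\Big|+|\dot v_c|+|\dot y_c-v_c|\lesssim\rho^2+Z^2,\label{eq:mod2}\\
\frac d{dt}\mathcal A(U)=\Omega(r,\cR_1)+O\big(\alpha(\rho^2+Z^2)\big).\label{eq:mod3}
\end{gather}
\end{lemma}
\begin{proof}
Fix $Y$ and differentiate $\Omega(\eta,\pd_YU)=0$ in time. The operator $\F'(U)$ is antisymmetric for $\Omega$. By \eqref{eq:U}, $\F'(U)\pd_YU$ equals $D^2U(X,Y)+\pd_Y\bR$ plus a tangent vector. Therefore
\begin{equation}\label{eq:id}
\Omega(\pd_{X'}U,\pd_YU)=-\Omega(\eta,\pd_Y\bR)+\Omega(\eta,D^2U(X',Y))+\Omega(\cN,\pd_YU).
\end{equation}
The last term is $O(|Y|\rho^2)$ by \eqref{eq:N}. Also $\G_{\theta,y,v}^{-1}\pd_Y\bR=O(|Y||z|)$ in $\Sigma$, and $\rho\lesssim\alpha$. This gives the bound on $X'$. The rest of \eqref{eq:mod1} follows from Lemma \ref{lem:profile}(c).

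Let $I$ be a functional such that $-i\nabla I(U)-\pd_YU$ is $\Omega$-orthogonal to all tangent vectors. Then $\pd_{X'}I(U)=\Omega(\pd_YU,\pd_{X'}U)$, and \eqref{eq:id} yields
\begin{equation}\label{eq:I}
\frac d{dt}I(U)=\pd_XI(U)+\Omega(\eta,\pd_Y\bR)+O(|Y|\rho^2).
\end{equation}
For $I=Q$, $P$, $y_c$ we have $-i\nabla I(U)=\pd_YU$ exactly, with
$$Y=-\pd_\theta,\qquad Y=\pd_y,\qquad Y=Q(U)^{-1}\big(-2\pd_v+(y_c-y)\pd_\theta\big)$$
respectively. By \eqref{eq:U}, $\pd_XI(U)=\la\nabla I(U),\F(U)\ra$, which equals $0$, $0$ and $v_c$ in the three cases. These $Y$ are bounded and have no $z$ component, so $\Omega(\eta,\pd_Y\bR)=O(\rho Z)$. This proves \eqref{eq:mod2}.

For $I=\mathcal A$ we take $Y=X-\omega_0\pd_\theta$, which is $O(\alpha)$. Then $\pd_X\mathcal A(U)=\Omega(\pd_YU,\pd_XU)=\omega_0\pd_XQ(U)=0$. By Lemma \ref{lem:profile}(b),(c), we have $\G_{\theta,y,v}^{-1}\pd_Y\bR=\cR_1+O(\alpha Z)$ in $\Sigma$. So \eqref{eq:I} gives \eqref{eq:mod3}.
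\end{proof}

\section{Proof of Theorems \ref{thm:H1} and \ref{thm:L2}}
Both theorems are contained in the following more detailed statement.

\begin{theorem}\label{thm:precise}
If $\varepsilon=\|u_0-\phi\|_{H^k}$ is small, then \eqref{eq:dec} holds on $[0,\infty)$, and for all $T$
\begin{multline*}
\mathcal M(T):=\sup_{[0,T]}\big(|v|+|\omega-\omega_0|+|z|\big)+\|Z\|_{L^2}\\
+\|r\|_{L^2\Sigma^*}+\|\eta\|_{L^\infty H^k\cap L^4W^{k,4}}\le C\varepsilon .
\end{multline*}
As $t\to\infty$, $z(t)$ tends to $0$, $\omega(t)$ and $v(t)$ converge, and $e^{-it\Delta}\eta(t)$ converges in $H^k$.
\end{theorem}

In the next three lemmas we assume that \eqref{eq:dec} holds on $[0,T]$ and that $\varepsilon+\mathcal M(T)\le\alpha$, with $\alpha$ small. The symbol $o(\alpha)$ refers to $\alpha\to0$, uniformly in $T$.

We shall use the inequality $\|f\|_{L^b}^b\lesssim\|f\|_{L^4}^4\|\nabla f\|_{L^2}^{b-4}$ for $4\le b<\infty$. If $k=1$, it gives $\|\eta\|_{L^b_{t,x}}\lesssim\alpha$ for these $b$. Also $\|U\eta\|_{L^2_{t,x}}\lesssim\|r\|_{L^2\Sigma^*}$. So in both cases, by \eqref{eq:N} and H\"older's inequality,
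\begin{equation}\label{eq:rho}
\|\rho\|_{L^2}\lesssim\alpha,\qquad\|\cN\|_{L^{4/3}_{t,x}}\lesssim\alpha^2 .
\end{equation}
Integrating \eqref{eq:mod2}, and using \eqref{eq:cm} and (H2), we obtain
\begin{equation}\label{eq:vomega}
|v|+|\omega-\omega_0|\lesssim\varepsilon+\alpha^2,\qquad\int_0^T\big(|\dot v_c|+|\dot y_c-v_c|\big)dt\lesssim\alpha^2 .
\end{equation}

Put $\tilde y(t)=y(0)+\int_0^tv_c$. Since $\dot\theta=\omega_0+O(\alpha)$, the curve $(\theta,\tilde y,v_c)$ is a $C\alpha$-motion. Let $\tilde\G=\G_{\theta,\tilde y,v_c}$ and $\tilde r=\tilde\G^{-1}\eta$. By \eqref{eq:cm} and \eqref{eq:vomega}, $\mathcal D=\tilde\G^{-1}\G_{\theta,y,v}$ is an operator $\G_{\theta',y',v'}$ with parameters of size $O(\alpha^2)$. In particular $\|\tilde r\|_{\Sigma^*}\approx\|r\|_{\Sigma^*}$, and $\mathcal D\psi-\psi=O(\alpha^2)$ in $\mathcal S$ for $\psi$ in a bounded subset of $\mathcal S$.

\begin{lemma}\label{lem:rad}
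We have
\begin{align}
\|\eta\|_S+\|r\|_{L^2\Sigma^*}&\lesssim\varepsilon+\|Z\|_{L^2}+\alpha^2,\label{eq:rad1}\\
\|\vec{\tilde r}-\bK\vec\cR_0\|_{L^2\Sigma^*}&\lesssim\varepsilon+o(\alpha).\label{eq:rad2}
\end{align}
\end{lemma}
\begin{lemma}\label{lem:z}
We have $\sup_{[0,T]}|z|+\|Z\|_{L^2}\lesssim\varepsilon+o(\alpha)$.
\end{lemma}
\begin{lemma}\label{lem:grad}
If $k=1$, then $\|\nabla\eta\|_S\lesssim\varepsilon+o(\alpha)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:rad}]
Equation \eqref{eq:eta} has the form \eqref{eq:lin} for $\tilde\G$ and $\tilde r$, with $F=\cR_0+F_1$ and
$$F_1=i\big(g'(\mathcal D\Phi)-g'(\phi)\big)\tilde r+(\mathcal D\cR-\cR_0)-\tilde\G^{-1}\pd_{X'}U .$$
By \eqref{eq:mod1}, $\|F_1\|_\Sigma\lesssim\alpha(\rho+Z)$. At $(\omega_0,0)$ the range of $\mathcal T$ is the real form of the discrete subspace. So the orthogonality in \eqref{eq:dec} gives $\|P_d\vec{\tilde r}\|_{L^2}\lesssim\alpha\rho$. Now use \eqref{eq:rho}, \eqref{eq:static} and Proposition \ref{prop:lin}.
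\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:z}]
Let $m\in\Res$, $b(t)=z(t)^m$, $\kappa=m\cdot\lambda$ and $G=G_m(\omega_0,0)$. Extend $b$ by $b(0)e^{(1-i\kappa)t}$ for $t<0$ and by $b(T)e^{-(1+i\kappa)(t-T)}$ for $t>T$. The added pieces have $L^2$ norm $O(\alpha^2)$. By \eqref{eq:mod1},
$$\|b\|_{L^2(\R)}\lesssim\alpha,\qquad\|\dot b+i\kappa b\|_{L^2(\R)}\lesssim\alpha^2 .$$
By Lemma \ref{lem:LAP}, for each $\gamma>0$ there is $C_\gamma$ with $\|(R^+(\nu)-R^+(\kappa))G\|_{\Sigma^*}\le\gamma+C_\gamma|\nu-\kappa|$. Plancherel's theorem gives $\bK(bG)=-ibR^+(\kappa)G+o(\alpha)$ in $L^2\Sigma^*$. Since $\bK$ commutes with $\cC$, \eqref{eq:rad2} becomes
\begin{equation}\label{eq:W}
\|\vec{\tilde r}-(1+\cC)W\|_{L^2\Sigma^*}\lesssim\varepsilon+o(\alpha),\qquad W=-i\sum_\kappa R^+(\kappa)G^\kappa(z).
\end{equation}

In \eqref{eq:mod3} we may replace $r$ by $\tilde r$. We then insert \eqref{eq:W} and expand $\frac12(i\sigma_3(1+\cC)W,\vec\cR_1)$. The terms in which the two frequencies agree add up to
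$$\sum_\kappa\Re\big(\sigma_3R^+(\kappa)G^\kappa,-i\kappa G^\kappa\big)=-\Gamma(z).$$
Every other term is a constant multiple of a monomial $M$ or of its conjugate. Here $M=z^mz^n$, or $M=z^m\bar z^n$ with $m\cdot\lambda\ne n\cdot\lambda$, and $m,n\in\Res$. By \eqref{eq:mod1}, $\dot M=-i\kappa'M+O(\alpha Z(\rho+Z))$ with $\kappa'\ne0$, so $\int_0^tM=O(\alpha^3)$. Hypothesis \ref{hyp:FGR} now gives, for $t\le T$,
$$\mathcal A(U(t))-\mathcal A(U(0))+c\int_0^tZ^2\le C\varepsilon\|Z\|_{L^2(0,T)}+o(\alpha^2).$$

It remains to bound the action from below. We have $\mathcal A(U)=\mathcal A(\Phi)+v\cdot P(\Phi)+\frac14|v|^2Q(\Phi)$, with $P(\Phi)=O(|z|^2)$. The function $\phi$ is a critical point of $\mathcal A$ with Hessian $L_{\omega_0}$, and $L_{\omega_0}\pd_\omega\phi=-\phi$ is orthogonal to the internal modes. So Taylor's formula and \eqref{eq:vomega} give
$$\mathcal A(U)=\mathcal A(\phi)+\frac12\sum_j\lambda_j|z_j|^2+O(\varepsilon^2+\alpha^3).$$
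Therefore $\sup|z|^2+\|Z\|_{L^2}^2\lesssim\varepsilon^2+\varepsilon\|Z\|_{L^2}+o(\alpha^2)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:grad}]
Differentiate \eqref{eq:eta} in $x_j$, and put $r_j=\tilde\G^{-1}\pd_{x_j}\eta$. We obtain \eqref{eq:lin} with $\pd_{x_j}\cN$ in place of $\cN$, and with
$$F=i\big(g'(\mathcal D\Phi)-g'(\phi)\big)r_j+\tilde\G^{-1}\big[ig''(U)(\pd_{x_j}U,\eta)+\pd_{x_j}(\bR-\pd_{X'}U)\big].$$
Thus $\|F\|_\Sigma\lesssim\alpha\|r_j\|_{\Sigma^*}+\|r\|_{\Sigma^*}+Z+\alpha\rho$. An integration by parts gives $\|P_d\vec r_j\|_{L^2}\lesssim\|r\|_{\Sigma^*}$. Finally,
$$|\nabla\cN|\lesssim\big(|U||\eta|+|\eta|^2+|\eta|^{p-1}\big)|\nabla\eta|+|\nabla U|\big(|\eta|^2+|\eta|^p\big),$$
so $\|\nabla\cN\|_{L^{4/3}_{t,x}}\lesssim\alpha^2$, as in \eqref{eq:rho}. We apply \eqref{eq:lin1}, absorb the term $\alpha\|r_j\|_{L^2\Sigma^*}$, and use Lemmas \ref{lem:rad} and \ref{lem:z}.
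\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:precise}]
By \eqref{eq:vomega} and the three lemmas, $\varepsilon+\mathcal M(T)\le\alpha$ implies $\varepsilon+\mathcal M(T)\le C_1\varepsilon+o(\alpha)$, with a fixed $C_1$. Take $\alpha=4C_1\varepsilon$, after enlarging $C_1$ so that $\varepsilon+\mathcal M(0)\le C_1\varepsilon$. For small $\varepsilon$ the right hand side is at most $\alpha/2$. By continuity, the solution, the decomposition and the bound extend to $[0,\infty)$.

The lemmas then show that $e^{-it\Delta}\eta$ has finite $2$-variation in $H^k$ on $[0,\infty)$. Hence it converges to some $h_+$. Since $|z_j|^N\lesssim Z\in L^2$ and $\dot z$ is bounded, $z(t)\to0$. By \eqref{eq:mod2}, $Q(U)$ and $v_c$ converge. By \eqref{eq:cm} and (H2), so do $\omega$ and $v$.
\end{proof}

\section{Proof of Proposition \ref{prop:lin}}
Throughout this section $\tau=t-s>0$. Functions of $t\in[0,T]$ are extended by zero, $\|\cdot\|$ is the norm of $L^2(\R)$, and $D_t=i\pd_t$. For $a>0$ put
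$$w_a=1+|D_t|/a,\qquad\|q\|_a=\|(1+D_t^2/a^2)^{-1/2}q\|.$$
We also use the norm
$$\|q\|_*^2=\|q\|^2+\int_0^1\|q\|_a^2\,\frac{da}a=(\Lambda(D_t)q,q),\qquad\Lambda(\nu)=1+\tfrac12\log(1+\nu^{-2}).$$

We begin with two elementary lemmas. In the first one, the coefficient $1$ in front of the logarithm is essential.

\begin{lemma}\label{lem:Hilbert}
Let $t_1<\dots<t_n$. Consider the kernel that equals $1/\tau$ if some $t_l$ lies in $(s,t)$, and $0$ otherwise. Its norm on $L^2(\R)$ is at most $\log(n+1)+4$.
\end{lemma}
\begin{proof}
Let $d(t)$ be the distance from $t$ to the nearest point on its left, and $d'(s)$ the distance from $s$ to the nearest point on its right. On the support, $\tau>d(t)$ and $\tau>d'(s)$. The part where $\tau\le(n+1)\min(d(t),d'(s))$ has row and column integrals at most $\log(n+1)$, and Schur's test applies.

Consider the part where $\tau>(n+1)d(t)$. At a point $t=t_l+d$ with $d=d(t)$, its action on $q$ is bounded by $\int_{nd}^\infty|q(t_l-x)|\,dx/x$. By Hardy's inequality, the square of this has integral in $d$ at most $4\|q\|^2/n$. Summing over $l$ gives the norm bound $2$. The part where $\tau>(n+1)d'(s)$ is symmetric.
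\end{proof}

\begin{lemma}\label{lem:pieces}
Let $I$ run through a finite family of disjoint intervals, and let $\psi=\sum1_I\psi_I$ with $\psi_I\in H^1(I)$. Then
\begin{equation}\label{eq:pieces}
\|w_a^{1/4}\psi\|^2\lesssim\sum_I\Big(\|\psi_I\|_{L^2(I)}^2+a^{-2}\|\psi_I'\|_{L^2(I)}^2+a^{-1}\|\psi_I\|_{L^\infty(I)}^2\Big).
\end{equation}
Moreover $\sum_I\|1_Iq\|_*^2\lesssim\|q\|_*^2$.
\end{lemma}
\begin{proof}
Let $A$ be the sum in \eqref{eq:pieces}, and let $0<h\le1/a$. At each $t$, at most two intervals contribute to $\psi(t+h)-\psi(t)$. So
$$\|\psi(\cdot+h)-\psi\|^2\le2\sum_I\big(h^2\|\psi_I'\|_{L^2(I)}^2+2h\|\psi_I\|_{L^\infty(I)}^2\big)\le4ahA .$$
Integration against $a^{-1/2}h^{-3/2}dh$ gives \eqref{eq:pieces}. For $\psi_I\in H^1(\R)$ we have $A\lesssim\sum(\|\psi_I\|^2+a^{-2}\|\psi_I'\|^2)$. By duality, $\sum\|1_Iq\|_a^2\lesssim\|w_a^{-1/4}q\|^2$. Finally, $\int_0^1(1+|\nu|/a)^{-1/2}\,da/a\lesssim\Lambda(\nu)$.
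\end{proof}

The deviation of the path from a straight line is measured by
$$\Theta(t,s)=\frac14\int_s^t|v(t')-\bar v|^2dt',\qquad\bar v=\frac1\tau\int_s^tv(t')\,dt'.$$
We have $\pd_t\Theta=\frac14|v(t)-\bar v|^2$ and $\pd_s\Theta=-\frac14|v(s)-\bar v|^2$. Hence
\begin{equation}\label{eq:Theta}
\Theta/\tau,\ |\pd_t\Theta|,\ |\pd_s\Theta|\ \le\ \frac14\Big(\int_s^t|\dot v|\Big)^2 .
\end{equation}
Let $\bk_v$ be the operator with kernel
$$\frac{e^{-i\Theta(t,s)}-e^{-\tau}}\tau,\qquad0<s<t<T.$$
For $v=0$ it is the compression to $[0,T]$ of the causal multiplier $\ell(D_t)$, where
$$\ell(\nu)=\int_0^\infty e^{i\nu\tau}\frac{1-e^{-\tau}}\tau\,d\tau=\log(1+i/\nu).$$
Note that $1+\Re\ell=\Lambda$ and $|\ell|\lesssim\Lambda$ on $\R$, and that $\Re\ell\ge0$ in the upper half plane.

\begin{lemma}\label{lem:key}
There are absolute constants $C_0,c>0$ such that the following holds if $\int_0^T|\dot v|<\delta\le\frac12$. For $q,q'\in L^2(0,T)$,
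\begin{equation}\label{eq:key1}
|(\bk_vq,q')|\lesssim\|q\|_*\|q'\|_*,\qquad\Re((C_0+\bk_v)q,q)\ge c\|q\|_*^2 .
\end{equation}
Moreover, in the operator norm on $L^2(0,T)$,
\begin{equation}\label{eq:key2}
\|(C_0+\bk_v)^{-1}-(C_0+\bk_0)^{-1}\|\lesssim|\log\delta|^{-1/2}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: a decomposition.} In Steps 1 and 2 we allow any $\delta\le1$ with $\int|\dot v|<\delta$. Let $\mu$ be the measure $|\dot v|\,dt$ plus a positive multiple of $dt$, with $\mu([0,T])=\delta$. Let $M$ be a large integer, to be fixed below. For $j\ge0$, let $\mathcal P_j$ be the partition of $[0,T]$ into $M^j$ intervals of equal $\mu$-measure, and put $a_j=\delta^2M^{-2j}$.

We say that a pair $s<t$ has \emph{level} $j$ if $s$ and $t$ lie in the same interval of $\mathcal P_j$ but not of $\mathcal P_{j+1}$. Let $B_j$ be the operator with kernel
$$b_j(t,s)=\frac{e^{-i\Theta}-e^{-a_j\tau}}\tau$$
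on pairs of level $j$, and zero elsewhere. Then
$$\bk_v=\bk_++\sum_{j\ge0}B_j,$$
where $\bk_+$ has kernel $\int_{a_j}^1e^{-a\tau}da$ on pairs of level $j$. The operator $\bk_+$ depends on $v$ only through the partitions.

\emph{Step 2: the operators $B_j$.} Write $a=a_j$. If $s,t$ lie in one interval of $\mathcal P_j$, the right hand side of \eqref{eq:Theta} is at most $a/4$. Hence
\begin{equation}\label{eq:b}
|b_j|\le\frac1\tau+Cae^{-a\tau},\qquad|b_j|\lesssim\min\Big(a,\frac1\tau\Big),\qquad|\pd_tb_j|+|\pd_sb_j|\lesssim\frac a\tau .
\end{equation}
The operator $B_j$ is a direct sum over the intervals of $\mathcal P_j$, and each of them has $M-1$ subdivision points. By Lemma \ref{lem:Hilbert} and Young's inequality,
$$\|B_j\|\le\log M+C$$
with an absolute constant $C$.

Let $I\in\mathcal P_{j+1}$ be contained in $I'\in\mathcal P_j$. On $I$, the function $B_jq$ equals $\psi_I(t)=\int b_j(t,s)q(s)\,ds$, where the integral is over the part of $I'$ to the left of $I$. By \eqref{eq:b}, Lemma \ref{lem:Hilbert} with $n=1$, and the Schwarz inequality,
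$$\|\psi_I\|_{L^2(I)}+a^{-1}\|\psi_I'\|_{L^2(I)}+a^{-1/2}\|\psi_I\|_{L^\infty(I)}\lesssim\|q\|_{L^2(I')}.$$
So \eqref{eq:pieces} gives $\|w_a^{1/4}B_j\|\lesssim M^{1/2}$. The same argument for the adjoint gives $\|B_jw_a^{1/4}\|\lesssim M^{1/2}$. By the three lines theorem $\|w_a^{1/8}B_jw_a^{1/8}\|\lesssim M^{1/2}$, and by a second application
$$\|w_a^\gamma B_jw_a^\gamma\|\le(\log M+C)^{1-8\gamma}(CM^{1/2})^{8\gamma},\qquad0<\gamma<\tfrac18 .$$
We fix $M$ large, and then $\gamma$ small, so that the right hand side is at most $1.2\log M$. By the Schwarz inequality in $j$, for all $q,q'\in L^2(\R)$,
\begin{equation}\label{eq:bad}
\sum_j|(B_jq,q')|\le\|\Lambda_\delta(D_t)^{1/2}q\|\,\|\Lambda_\delta(D_t)^{1/2}q'\|,
\end{equation}
where $\Lambda_\delta(\nu)=1.2\log M\sum_j(1+|\nu|/a_j)^{-2\gamma}$. Since consecutive $a_j$ have ratio $M^2$,
\begin{equation}\label{eq:Ldelta}
\Lambda_\delta(\nu)\le0.6\log_+(\delta^2/|\nu|)+C\min\big(1,(\delta^2/|\nu|)^{2\gamma}\big).
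\end{equation}
The same bounds hold with $\Theta=0$ and the same partitions. Subtracting the two decompositions, we get
\begin{equation}\label{eq:diff}
|((\bk_v-\bk_0)q,q')|\le2\|\Lambda_\delta(D_t)^{1/2}q\|\,\|\Lambda_\delta(D_t)^{1/2}q'\| .
\end{equation}
Since $\Lambda_\delta+|\ell|\lesssim\Lambda$, this proves the first part of \eqref{eq:key1}.

\emph{Step 3: the operator $\bk_+$.} Here we use the decomposition with $\delta=1$. For $a_j<a\le a_{j-1}$ put $\mathcal P(a)=\mathcal P_j$. This partition has at most $Ma^{-1/2}$ intervals. The kernel of $\bk_+$ is the integral of $e^{-a\tau}$ over those $a\in(0,1)$ for which $s,t$ lie in one interval of $\mathcal P(a)$. The convolution kernel of $(1+D_t^2/a^2)^{-1}$ is $\frac a2e^{-a|t|}$. So for $q\in L^2(0,T)$,
$$\Re(\bk_+q,q)=\int_0^1\sum_{I\in\mathcal P(a)}\|1_Iq\|_a^2\,\frac{da}a .$$

Let $c_1>0$ be small, and let $\psi$ be the projection of $q$ on the frequencies $|\nu|\le c_1a^{3/2}$. For every $h\in H^1(\R)$,
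$$\|1_Iq\|_a^2\ge2\Re(1_Iq,h)-\|h\|^2-a^{-2}\|h'\|^2 .$$
We take $h=\psi$ on $I$, and continue $h$ outside $I$ by exponentials that decay at rate $a$. Each of the two tails costs at most $a^{-1}\|\psi\|_{L^\infty}^2$. We have
$$(q,\psi)=\|\psi\|^2,\qquad\|\psi'\|\le c_1a\|\psi\|,\qquad\|\psi\|_{L^\infty}^2\le\frac{c_1a^{3/2}}\pi\|\psi\|^2 .$$
Summing over $I$, we obtain
$$\sum_{I\in\mathcal P(a)}\|1_Iq\|_a^2\ge(1-c_1^2-Mc_1)\|\psi\|^2 .$$
A frequency $\nu$ is present in $\psi$ for a set of $a\in(0,1)$ whose measure with respect to $da/a$ is $\frac23\log_+(c_1/|\nu|)$. Taking $c_1$ small, we conclude that
$$\Re(\bk_+q,q)\ge0.65\,\big(\log_+(1/|D_t|)q,q\big)-C\|q\|^2 .$$
Because $0.65>0.6$, this together with \eqref{eq:bad} and \eqref{eq:Ldelta} proves the second part of \eqref{eq:key1}.

\emph{Step 4: the inverses.} By \eqref{eq:key1}, $J_v=(C_0+\bk_v)^{-1}$ exists on $L^2(0,T)$ and $\|J_v^*h'\|_*\lesssim\|h'\|$. The function $(C_0+\ell)^{-1}$ is bounded and holomorphic in the upper half plane. So $J_0h$ is the restriction to $[0,T]$ of $(C_0+\ell(D_t))^{-1}h$. By the resolvent identity and \eqref{eq:diff},
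$$|((J_v-J_0)h,h')|\lesssim\sup_\nu\frac{\Lambda_\delta(\nu)^{1/2}}{\Lambda(\nu)}\,\|h\|\,\|h'\| .$$
For $|\nu|\le\delta$ the quotient is $O(\Lambda^{-1/2})=O(|\log\delta|^{-1/2})$. For $|\nu|\ge\delta$ it is $O(\delta^\gamma)$ by \eqref{eq:Ldelta}. This proves \eqref{eq:key2}.
\end{proof}

We now turn to the free propagator in the moving frame,
$$Kf(t)=\int_0^t\G(t)^{-1}e^{i\tau\Delta}\G(s)f(s)\,ds .$$
Let $\Pi f=\int_{\R^2}f\,dx$, regarded also as a constant function of $x$. Put
$$\vartheta(t)=\theta(t)-\frac14\int_0^t|v|^2,\qquad\bk=e^{-i\vartheta}\bk_ve^{i\vartheta},\qquad\bJ=(C_0+\bk)^{-1}.$$
A superscript $0$ refers to the state of rest $(\theta,y,v)=(\omega_0t,0,0)$.

\begin{lemma}\label{lem:K}
We have $K=\bB+(4\pi i)^{-1}\bk\Pi$, where $\bB\colon L^2\Sigma\to L^2\Sigma^*$ is uniformly bounded, and $\|\bB-\bB^0\|+\|\bJ-\bJ^0\|\le o_\delta$.
\end{lemma}
\begin{proof}
By direct computation, the kernel of $\G(t)^{-1}e^{i\tau\Delta}\G(s)$ is
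$$e^{-i\vartheta(t)}\,\frac{e^{i(\varphi+\psi-\Theta)}}{4\pi i\tau}\,e^{i\vartheta(s)},$$
where $\varphi=|x-x'|^2/4\tau$ and $2\psi=(\bar v-v(t))\cdot x-(\bar v-v(s))\cdot x'$. We write
\begin{align*}
e^{i(\varphi+\psi-\Theta)}={}&(e^{-i\Theta}-e^{-\tau})+(e^{i\varphi}-1+e^{-\tau})\\
&+(e^{i\varphi}-1)(e^{-i\Theta}-1)+e^{i(\varphi-\Theta)}(e^{i\psi}-1).
\end{align*}
The first term gives $\bk\Pi/4\pi i$. The second gives, up to conjugation by $e^{i\vartheta}$, convolution in time with
\begin{equation}\label{eq:B}
B(\tau)=e^{i\tau\Delta}-\frac{1-e^{-\tau}}{4\pi i\tau}\Pi .
\end{equation}
The norm of $B(\tau)$ from $\Sigma$ to $\Sigma^*$ is $O(\la\tau\ra^{-2})$. This follows from unitarity for $\tau\le1$ and from the kernel for $\tau\ge1$.

By \eqref{eq:Theta}, the third term divided by $\tau$ is $O(\delta\la x\ra^2\la x'\ra^2\tau^{-1/2}\la\tau\ra^{-1})$, which is integrable in $\tau$. The fourth term divided by $\tau$ is bounded by
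$$(|x|+|x'|)\int_0^T|\dot v(t')|\,\frac{1_{s<t'<t}}{\tau}\,dt' .$$
By Lemma \ref{lem:Hilbert} with $n=1$ and Minkowski's inequality, it defines an operator of norm $O(\delta)$ from $L^2\Sigma$ to $L^2\Sigma^*$. So the last two terms contribute $O(\delta)$ to $\bB$.

It remains to replace $\vartheta$ by $\omega_0t$. Recall that $|\dot\vartheta-\omega_0|\le\delta$. For convolution with an integrable kernel $b$, the replacement costs at most $\int\|b(\tau)\|\min(2,\delta|\tau|)\,d\tau=o_\delta$. This applies to $B$. It also applies to $(C_0+\ell(D_t))^{-1}$, because $(C_0+\ell)^{-1}-C_0^{-1}$ is continuous and vanishes at infinity, and hence is a uniform limit of Fourier transforms of integrable functions. Together with \eqref{eq:key2}, this completes the proof.
\end{proof}

For a localized source we put $\|f\|_\sharp=\|f\|_{L^2\Sigma}+\|e^{i\vartheta}\Pi f\|_*$.

\begin{lemma}\label{lem:Str}
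The $S$ norms of $\int_0^te^{i(t-s)\Delta}\G f\,ds$ and of $\int_t^Te^{i(t-s)\Delta}\G f\,ds$ are at most $C\|f\|_\sharp$.
\end{lemma}
\begin{proof}
For an interval $I$, Lemma \ref{lem:K} and \eqref{eq:key1} give
$$\Big\|\int_Ie^{-is\Delta}\G f\,ds\Big\|_{L^2}^2=2\int\la K1_If,1_If\ra\,dt\lesssim\|1_If\|_\sharp^2 .$$
Summing over a partition with the help of Lemma \ref{lem:pieces}, we bound the $2$-variation and the $L^\infty L^2$ norm. For a continuous curve $a(t)$ in $L^2$ one has
$$\|e^{it\Delta}a\|_{L^4_{t,x}}\lesssim\|a\|_{L^\infty L^2}+\Var(a).$$
This is the Strichartz estimate combined with the embedding $V^2\subset U^4$, see \cite{KT} and \cite[Section 2]{HHK}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
Put $f=ig'(\phi)r+F$ and $q=\Pi f$. Let $\eta_1$ solve $\pd_t\eta_1=i\Delta\eta_1+\cN$ with $\eta_1(0)=\eta(0)$. Then
$$r=\G^{-1}\eta_1+Kf,$$
and $\|\eta_1\|_S\lesssim\cE$ by the Strichartz estimates. All quantities below are finite, since $T<\infty$.

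By Lemma \ref{lem:Str} and duality, $|\int_0^T(\G^{-1}\eta_1,f_1)\,dt|\lesssim\cE\|f_1\|_\sharp$ for every $f_1\in L^2\Sigma$. Fix a real $\chi\in\mathcal S$ with $\Pi\chi=1$, and write
$$\G^{-1}\eta_1=r_1+\mathsf c(t),\qquad\mathsf c=(\G^{-1}\eta_1,\chi).$$
Testing with $f_1-\chi\Pi f_1$, which has mean zero, and with $q_1(t)\chi$, we find
\begin{equation}\label{eq:c}
\|r_1\|_{L^2\Sigma^*}\lesssim\cE,\qquad|(\mathsf c,q_1)|\lesssim\cE\|e^{i\vartheta}q_1\|_*\quad\text{for }q_1\in L^2(0,T).
\end{equation}

Let $h=(C_0+\bk)q+4\pi i\,\mathsf c$. By Lemma \ref{lem:K},
\begin{equation}\label{eq:r}
r=r_1+\bB f+\frac{h-C_0q}{4\pi i}.
\end{equation}
Therefore $\|f\|_{L^2\Sigma}+\|h\|\lesssim\mathcal Y$, where $\mathcal Y=\cE+\|r\|_{L^2\Sigma^*}+\|F\|_{L^2\Sigma}$. Now $q=\bJ(h-4\pi i\,\mathsf c)$. The coercivity in \eqref{eq:key1} and \eqref{eq:c} give
\begin{equation}\label{eq:sharp}
\|\bJ\mathsf c\|\lesssim\cE,\qquad\|f\|_\sharp\lesssim\mathcal Y .
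\end{equation}

We compare $r$ with a solution of the problem at rest. Define
$$q^0=\bJ^0h,\qquad f^0=f+(q^0-q)\chi,\qquad r^0=K^0f^0=\bB^0f^0+\frac{h-C_0q^0}{4\pi i}.$$
By Lemma \ref{lem:K}, \eqref{eq:sharp} and \eqref{eq:r},
\begin{equation}\label{eq:close}
\|q-q^0\|+\|f-f^0\|_{L^2\Sigma}+\|r-r^0\|_{L^2\Sigma^*}\lesssim\cE+o_\delta\mathcal Y .
\end{equation}
The function $r^0$ vanishes at $t=0$ and solves $r^0_t=i(\Delta-\omega_0)r^0+f^0$. Equivalently,
$$r^0_t=-iL_{\omega_0}r^0+F+F',\qquad F'=f^0-f+ig'(\phi)(r-r^0).$$
Hence $\vec r^{\,0}=P_d\vec r^{\,0}+\bK(\vec F+\vec F')$. From \eqref{eq:static} and \eqref{eq:close} we obtain
$$\|\vec r-\bK\vec F\|_{L^2\Sigma^*}\lesssim\cE+o_\delta\mathcal Y .$$
For small $\delta$ this implies $\mathcal Y\lesssim\cE+\|F\|_{L^2\Sigma}$, and \eqref{eq:lin2} follows. Finally, $\|\eta\|_S\lesssim\cE+\|f\|_\sharp\lesssim\mathcal Y$ by Lemma \ref{lem:Str} and \eqref{eq:sharp}. This proves \eqref{eq:lin1}.
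\end{proof}

\appendix
\section{Proof of Lemmas \ref{lem:LAP} and \ref{lem:profile}}
\begin{proof}[Proof of Lemma \ref{lem:LAP}]
We follow Agmon's argument \cite{A}. By \eqref{eq:B},
$$(-\Delta-\zeta)^{-1}=B_1(\zeta)+\frac{\ell(\zeta)}{4\pi}\Pi,\qquad B_1(\zeta)=i\int_0^\infty e^{i\zeta\tau}B(\tau)\,d\tau .$$
The function $B_1$ is continuous from the closed upper half plane to $B(\Sigma,\Sigma^*)$ and vanishes at infinity. The kernel of $B_1(0)$ is $-\frac1{2\pi}\log|x-x'|$ plus a constant. Using $\cC$, we may assume $\Re\zeta\ge0$.

Let $\kappa>\omega_0$. We call $\psi\in\Sigma^*$ an outgoing solution of $(H-\kappa)\psi=F$ if, with $f=F-V\psi$,
$$\psi_1=(-\Delta+\omega_0-\kappa-i0)^{-1}f_1,\qquad\psi_2=-(-\Delta+\omega_0+\kappa)^{-1}f_2 .$$
Since $\sigma_3V$ is Hermitian, such a solution satisfies
\begin{equation}\label{eq:opt}
\Im(\sigma_3\psi,F)=\Im(\psi_1,f_1)=c_\kappa\int_{|\xi|^2=\kappa-\omega_0}|\hat f_1|^2,\qquad c_\kappa>0.
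\end{equation}
If $F=0$, the $C^1$ function $\hat f_1$ vanishes on this circle. Then $\psi\in L^2$, and $\psi=0$ by (H5).

Suppose that the uniform bound fails. Then there are $\psi^n=R(\zeta_n)F^n$ with $\|\psi^n\|_{\Sigma^*}=1$ and $F^n=P_cF^n\to0$ in $\Sigma$. The free resolvent tends to zero at infinity, and $R$ is holomorphic off the essential spectrum. So we may assume $\zeta_n\to\kappa\in[\omega_0,\infty)$. By local elliptic regularity, $f^n=F^n-V\psi^n$ converges in $\Sigma$ along a subsequence, to some $f$. The constants $\ell(\zeta_n-\omega_0)\Pi f_1^n$ are bounded because $\psi^n$ is bounded. Along a further subsequence, therefore, $\psi^n$ converges in $\Sigma^*$ to a solution $\psi\ne0$ of $H\psi=\kappa\psi$.

If $\kappa>\omega_0$, then $\psi$ is outgoing, which is impossible. If $\kappa=\omega_0$, then $\Pi f_1=0$, because $\ell(\zeta)\to\infty$ as $\zeta\to0$. So $\psi_1$ is a constant plus the logarithmic potential of a function of mean zero, and $\psi_2\in H^2$. Thus $\psi$ is bounded, contrary to (H5).

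For fixed $F$ and $\zeta_n\to\kappa>\omega_0$, the same compactness argument shows that $R(\zeta_n)F$ accumulates at an outgoing solution of $(H-\kappa)\psi=P_cF$. That solution is unique, so the limit exists. The sign follows from \eqref{eq:opt}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:profile}]
Start from the main terms in (a), for which $\cR=O(|z|^2)$. Let $\mathcal B$ be the finite set of pairs $(m,n)$ with $m\cdot\lambda<\omega_0$ and $n\cdot\lambda<\omega_0$. We remove from $\vec\cR$ the Taylor terms $z^m\bar z^nF_{mn}(\omega)$ with $(m,n)\in\mathcal B$, by induction on $|m|+|n|\ge2$.

Let $\mathcal T_0$ be the complexification of $\mathcal T$ at $z=0$. It is an isomorphism onto the discrete subspace of $H_\omega$. Put $\kappa=(m-n)\cdot\lambda(\omega)$, which lies in $(-\omega,\omega)$. Add $z^m\bar z^n\Psi_{mn}$ to $\vec\Phi$ and $z^m\bar z^n\pi_{mn}$ to $\pi$. Up to terms of higher degree, this changes $\vec\cR$ by $-z^m\bar z^n(i(H_\omega-\kappa)\Psi_{mn}+\mathcal T_0\pi_{mn})$. The equation
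$$i(H_\omega-\kappa)\Psi_{mn}+\mathcal T_0\pi_{mn}=F_{mn}$$
has a unique solution with $\mathcal T_0\pi_{mn}$ in the generalized kernel of $H_\omega-\kappa$ and $\Psi_{mn}$ in the complementary spectral subspace. By (H4) and (H6), $\kappa$ is an eigenvalue either for all $\omega$ near $\omega_0$ or for none. So the solution is smooth in $\omega$, with $\Psi_{mn}\in\mathcal S$. Since $F_{nm}=\cC F_{mn}$, uniqueness shows that the corrections respect the real structure.

A nonlinear monomial $z^m\bar z^n$ occurs in the $j$-th component of $\pi_z$ only if $(m-n)\cdot\lambda=\lambda_j$. By (H6) it is then divisible by some $z_l$ with $\lambda_l=\lambda_j$. Replacing one factor $z_j$ by such a $z_l$ maps $\Res$ into itself. This gives (c).

Every monomial whose exponent is not in $\mathcal B$ is divisible by $z^m$ or $\bar z^m$ for some $m\in\Res$. This includes all monomials of degree $2N-1$. By Taylor's formula, $\vec\cR$ therefore has the form stated in (b). Finally, let $\mathcal T\pi'$ be the symplectic projection of $\cR$ on the range of $\mathcal T$, and replace $\pi$ by $\pi+\pi'$. The vector $\pi'$ depends linearly on $\cR$, with smooth coefficients, so it is $O(Z)$. The replacement preserves (a), (c) and the form of $\vec\cR$, and it yields the orthogonality in (b).
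\end{proof}

\end{document}
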